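\documentclass[a4paper,11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\A}{\mathcal A}
\newcommand{\Drf}{D_{\mathrm{rf}}}

\title{\textbf{A short variational proof of spreading for reaction-diffusion equations coupled across a cylinder}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study two Fisher--KPP equations, posed inside and outside a cylinder of $\R^N$ and coupled by a flux through its boundary. Berestycki, Rossi and Tellini proved that solutions converge to a unique steady state and, for $N\le5$, determined the speed of propagation and its dependence on the parameters.

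We give a short proof of their theorem. The two bounds on the speed come from multiplying the equation by two test functions. The resulting formula for the speed then yields its qualitative properties. The proof works for every $N\ge2$, which answers a question left open by these authors.
\end{abstract}

\section{Introduction}

Let $N\ge2$, write $x=(x_1,y)\in\R\times\R^{N-1}$, and let $\Omega=\R\times B_R$, where $B_R\subset\R^{N-1}$ is the ball of radius $R$ centered at $0$. This paper concerns the system
\begin{equation}\label{sys}
\begin{cases}
\p_tu-D\Delta u=g(u)&\text{in }\Omega,\\
\p_tv-d\Delta v=f(v)&\text{in }\R^N\setminus\overline\Omega,\\
D\,\p_nu=d\,\p_nv=\nu v-\mu u&\text{on }\Gamma:=\p\Omega .
\end{cases}
\end{equation}
The constants $D,d,\mu,\nu$ are positive and the normal $n$ points out of $\Omega$. The functions $f,g$ are locally Lipschitz on $[0,\infty)$ and differentiable at $0$, and for some $S>0$,
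\begin{equation}\label{kpp}
g(0)=g(1)=f(0)=f(S)=0,\qquad \frac{g(s)}s\ \text{ and }\ \frac{f(s)}s\ \text{ are strictly decreasing for }s>0 .
\end{equation}
Initial data are nonnegative, bounded and uniformly continuous on each side of $\Gamma$. Solutions are nonnegative, classical for $t>0$, continuous up to $t=0$, and bounded on bounded time intervals. The existence of the solution of the Cauchy problem is part of the setting and is not reproved here (see \cite[Appendix A]{BRR} for the method).

Berestycki, Rossi and Tellini \cite{BRT} introduced \eqref{sys} as a version of the road-field model of \cite{BRR} in which the road has positive thickness. To state their main result, put $a=g'(0)>0$, $b=f'(0)>0$ and
\[
c_f=2\sqrt{db},\qquad c_g=2\sqrt{Da},\qquad \Drf=\max\{0,d(2-a/b)\}.
\]
Let $\lambda_R=\lambda_1/R^2$ be the principal Dirichlet eigenvalue of $-\Delta$ in $B_R$.

\begin{theorem}\label{main}
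Assume \eqref{kpp} and let $N\ge2$. System \eqref{sys} has exactly one positive bounded steady state $(U,V)$, and it is independent of $x_1$. Every solution with $(u_0,v_0)\not\equiv(0,0)$ tends to $(U,V)$ as $t\to\infty$, locally uniformly in the closures of the two domains.

There is a number $c^*\ge c_f$, given by \eqref{speed} below, such that if $(u_0,v_0)\not\equiv(0,0)$ has compact support, then, as $t\to\infty$:
\begin{enumerate}[(i)]
\item for $c>c^*$, $(u,v)\to(0,0)$ uniformly in $\{|x_1|\ge ct\}$;
\item for $0<c<c^*$ and $R_1>R$, $(u,v)-(U,V)\to(0,0)$ uniformly in $\{|x_1|\le ct,\ |y|\le R_1\}$.
\end{enumerate}
The speed depends on $D$ and $R$ as follows.
\begin{enumerate}[(i)]\setcounter{enumi}{2}
\item The set $\mathcal E=\{D>0:c^*>c_f\}$ is a nonempty open subset of $(\Drf,\infty)$. For $N=2,3$ it equals $(\Drf,\infty)$. For $N\ge4$ it equals $(\Drf,\infty)$ if and only if either $\mathcal E$ is connected and $a>2b$, or
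\begin{equation}\label{border}
a=2b\quad\text{and}\quad b\ge d\lambda_R .
\end{equation}
\item $c^*/\sqrt D$ has a finite positive limit as $D\to\infty$.
\item As $D\to0$, $c^*$ tends to $a\sqrt{d/(a-b)}>c_f$ if $a>2b$, and to $c_f$ otherwise.
\item $c^*$ is nondecreasing in $R$, and strictly increasing wherever $c^*>c_f$. It tends to $c_f$ as $R\to0$. As $R\to\infty$, it tends to
\[
c^*_\infty:=\begin{cases}
c_f&\text{if }D/d\le2-a/b,\\
c_g&\text{if }d/D\le2-b/a,\\[2pt]
\dfrac{|Db-da|}{\sqrt{(D-d)(b-a)}}&\text{otherwise.}
\end{cases}
\]
\end{enumerate}
\end{theorem}

This is \cite[Theorem 1.1]{BRT}, with two differences. First, (i)--(vi) are proved there for $N\le5$, and higher dimensions are posed as an open problem. Second, the borderline alternative \eqref{border} is missing from the statement there. It has to be included: under \eqref{border} one has $\mathcal E=(0,\infty)=(\Drf,\infty)$, as \cite[Proposition 3.5(ii)]{BRT} also shows.

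The proof rests on the formula
\[
c^*=2\sup\sqrt{(\text{mean diffusivity})\times(\text{mean growth rate}-\text{energy})},
\]
where the supremum runs over profiles on the cross-section. After the change of unknown $w=(\mu u,\nu v)$, we test the equation with $e^{2\alpha|x_1|}w$ for the upper bound, and with $\zeta^2/w$ for the lower bound. Here $\zeta$ is a nearly optimal profile multiplied by a wide moving cutoff in $x_1$. The profile need not solve any equation, and the supremum need not be attained. For this reason the unboundedness of the cross-section causes no difficulty in any dimension.

\medskip\noindent\textbf{Related works and further comments.}
The proof in \cite{BRT}, the only earlier one known to us, defines $c^*$ through the first contact of two curves built from Bessel functions. It proves that the contact is tangential, which is where $N\le5$ is needed. It then truncates the domain and applies Rouch\'e's theorem to produce oscillating subsolutions. Properties (iii)--(vi) are read from the behavior of the curves. None of these steps is used below.

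The closest variational approach is that of Bogosel, Giletti and Tellini \cite{BGT}, for a bulk-surface system with bounded cross-section; see also \cite{BDR}. They symmetrize the system using the exchange rates, write the speed as a minimum over $\alpha$ of a principal eigenvalue divided by $\alpha$, and study it through Rayleigh quotients. We use the same symmetrization, and our formula is the convex dual of the analogous minimum (Lemma~\ref{dual}). Their lower bound, following \cite{GMZ}, still relies on complex exponents.

The other ingredients also have classical sources. The weighted $L^2$ estimate is the method of Gaffney and Davies \cite{Ga,Da}. Averaging $\log w$ against a weight goes back to Nash \cite{Na}. Related computations underlie variational formulas for nonsymmetric principal eigenvalues \cite{DV,Ho,Nad}, and the average Lyapunov functions of persistence theory \cite{Hu}. The compactness argument of Lemma~\ref{harnack} is standard; see for instance \cite{HR}. Proposition~\ref{liouville} is a parabolic form of the usual KPP uniqueness argument, as in \cite{BHR,BRT}. The contribution of this paper is to combine these tools so that they give the sharp speed directly.

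\medskip\noindent\textbf{Structure of the paper.}
Section~\ref{s2} rewrites the system and proves a Liouville property. Section~\ref{s3} defines $c^*$ and proves the theorem up to (ii). Section~\ref{s4} proves (iii)--(vi). The Appendix derives the regularity and maximum principles that we use from the scalar theory.

\section{Reformulation and entire solutions}\label{s2}

\subsection{A single equation with a jump}

Set $w=\mu u$ in $\Omega$ and $w=\nu v$ outside, and define
\[
\big(m,\kappa,r,h(y,s)\big)=
\begin{cases}
\big(1/\mu,\ D,\ a,\ \mu g(s/\mu)/s\big)&\text{for }|y|<R,\\
\big(1/\nu,\ d,\ b,\ \nu f(s/\nu)/s\big)&\text{for }|y|>R.
\end{cases}
\]
On each side, $h$ is continuous and strictly decreasing in $s\ge0$, with $h(y,0)=r$.

Functions may jump across $\Gamma$. We write $w^-$ and $w^+$ for the inner and outer traces, and $[w]=w^+-w^-$. Derivatives, continuity and convergence are understood separately on the two closed sides. Maxima and minima take both traces into account. System \eqref{sys} becomes
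\begin{equation}\label{eq}
\p_tw-\kappa\Delta w=h(y,w)\,w\quad\text{off }\Gamma,\qquad (m\kappa\,\p_nw)^\pm=[w]\quad\text{on }\Gamma .
\end{equation}
The following routine facts are checked in the Appendix.

\begin{lemma}\label{basic}
\begin{enumerate}[(a)]
\item For some $\beta\in(0,1)$, a bounded solution of \eqref{eq} for $t>0$ is bounded in $C^{2+\beta,1+\beta/2}$ on each side of $\Gamma$ for $t\ge t_0$, for every $t_0>0$.
\item Let $w_1,w_2\ge0$ be continuous and bounded for $0\le t\le T$, with the regularity in (a). Suppose that they satisfy the condition on $\Gamma$, and the equation with $\le$ and $\ge$ respectively. If $w_1\le w_2$ at $t=0$, then $w_1\le w_2$ for $t\le T$.
\item A solution which vanishes at a point at a time $t_0>0$ vanishes identically for $t\le t_0$.
\end{enumerate}
\end{lemma}

Large constants are supersolutions. Hence the solution of the Cauchy problem is unique and globally bounded, and it is positive for $t>0$ unless its datum is zero. By Green's formula,
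\begin{equation}\label{weak}
\int m\,\psi\,\p_tw=\int m\,h(y,w)\,w\psi-\int m\kappa\,\nabla w\cdot\nabla\psi-\int_\Gamma[w][\psi]
\end{equation}
for every $\psi$ that is Lipschitz on each side and decays exponentially together with its gradient. Integrals with no indicated domain are over the whole space.

\begin{lemma}\label{harnack}
Let $w$ be a solution, $L>R$ and $\delta>0$. There is $\eta>0$ such that, for every $t\ge1$ and every box $K=\{|x_1-\xi|\le L,\ |y|\le L\}$ with $\xi\in\R$,
\[
\max_Kw(\cdot,t)\ge\delta\quad\Longrightarrow\quad\min_Kw(\cdot,t)\ge\eta .
\]
\end{lemma}

\begin{proof}
Otherwise, by Lemma~\ref{basic}(a), some translates $w(x_1+\xi_j,y,t+t_j)$ converge to a solution for $t>-1/2$ which, at $t=0$, vanishes somewhere but not everywhere. This contradicts Lemma~\ref{basic}(c).
\end{proof}

\subsection{A Liouville property}

\begin{proposition}\label{liouville}
Problem \eqref{eq} has at most one bounded solution, defined for all $t\in\R$, such that
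\begin{equation}\label{pos}
\inf\{w(x,t):\ t\in\R,\ x_1\in\R,\ |y|\le L\}>0\quad\text{for every }L>R.
\end{equation}
\end{proposition}

\begin{proof}
We first show that such a solution has a positive infimum. Let $\ell>0$ satisfy $dN\ell^2=b/3$, and take $\e>0$ with $h(y,s)\ge2b/3$ for $|y|>R$ and $s\le\e$. Fix $(\bar x,\bar t)$ with $|\bar y|$ so large that the cube $\{|x_i-\bar x_i|\le\pi/(2\ell)\text{ for all }i\}$ misses $\overline\Omega$. In this cube, for $t\le\bar t$, the function
\[
z=\e\,e^{b(t-\bar t)/3}\prod_{i=1}^N\cos\big(\ell(x_i-\bar x_i)\big)
\]
satisfies $\p_tz-d\Delta z=\frac{2b}3z\le h(y,z)z$. It vanishes on the faces, and by \eqref{pos} it is below $w$ at very negative times. The scalar comparison principle gives $w(\bar x,\bar t)\ge\e$. The remaining values of $\bar y$ are covered by \eqref{pos}.

Now let $w_1,w_2$ be two such solutions, with values in $[\delta,M]$, $\delta>0$. Suppose that $\tau:=\inf(w_2/w_1)<1$, the infimum being over space and time, and pick $\tau'\in(\tau,1)$. By strict monotonicity and compactness there is $\eta>0$ such that
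\[
h(y,ks)\ge h(y,s)+\eta\qquad\text{for }k\in[\tau,\tau'],\ s\in[\delta,M].
\]
Thus $\tau e^{\eta(t-t_0)}w_1$ is a subsolution from any time $t_0$ until the factor in front of $w_1$ reaches $\tau'$. It starts below $w_2$, so $\tau'w_1\le w_2$ at time $t_0+\eta^{-1}\log(\tau'/\tau)$. As $t_0$ is arbitrary, this contradicts the definition of $\tau$. Hence $w_1\le w_2$, and by symmetry $w_1=w_2$.
\end{proof}

\section{Construction of the asymptotic speed of propagation}\label{s3}

\subsection{The variational formula}

Let $\A$ be the set of nonnegative radial functions $\phi(y)$ on $\R^{N-1}$ that are $H^1$ on each side of $\p B_R$ and satisfy $\int m\phi^2=1$. When $N=2$, radial means even and $\p B_R$ carries the counting measure. For $\phi\in\A$ put
\begin{align*}
\theta(\phi)&=\int_{B_R}m\phi^2, & A(\phi)&=\int m\kappa\phi^2=d+\theta(D-d),\\
E(\phi)&=\int m\kappa|\nabla\phi|^2+\int_{\p B_R}[\phi]^2, & Q(\phi)&=\int mr\phi^2-E=b+\theta(a-b)-E .
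\end{align*}
We define $c^*>0$ by
\begin{equation}\label{speed}
(c^*)^2=4\sup_{\phi\in\A}A(\phi)Q(\phi).
\end{equation}
The supremum is clearly finite. Dilating a bump supported in an annulus, we get
\begin{equation}\label{far}
\psi_j\in\A\ \text{ supported outside }\overline{B_R},\qquad \theta(\psi_j)=0,\qquad E(\psi_j)\to0 .
\end{equation}
Hence the supremum is at least $db$, and $c^*\ge c_f$.

\begin{lemma}\label{dual}
Let $c>0$. Then $c^*\le c$ if and only if there is $\alpha>0$ such that
\begin{equation}\label{line}
\alpha^2A(\phi)+Q(\phi)\le\alpha c\qquad\text{for all }\phi\in\A .
\end{equation}
\end{lemma}

\begin{proof}
If \eqref{line} holds, then $4AQ\le c^2-(c-2\alpha A)^2\le c^2$.

Conversely, let $c^*\le c$. For $\phi_1,\phi_2\in\A$ and $s\in[0,1]$, the function $\phi=(s\phi_1^2+(1-s)\phi_2^2)^{1/2}$ belongs to $\A$, and $\theta(\phi)=s\theta(\phi_1)+(1-s)\theta(\phi_2)$. Since the Euclidean norm of $\R^2$ is $1$-Lipschitz, $E(\phi)\le sE(\phi_1)+(1-s)E(\phi_2)$. Therefore the set
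\[
\mathcal C=\{(A(\phi),z):\ \phi\in\A,\ z\le Q(\phi)\}\subset\R^2
\]
is convex. It misses the open convex set $\mathcal H=\{(z_1,z_2):z_1>0,\ 4z_1z_2>c^2\}$. So there is $(p_1,p_2)\ne(0,0)$ with
\[
\sup_{\mathcal C}\,(p_1z_1+p_2z_2)\le\inf_{\mathcal H}\,(p_1z_1+p_2z_2).
\]
The right side is finite only if $p_1,p_2\ge0$, and then it equals $c\sqrt{p_1p_2}$. The left side is then positive, because $\mathcal C$ contains a point with positive coordinates. Thus $p_1,p_2>0$, and $\alpha=\sqrt{p_1/p_2}$ satisfies \eqref{line}.
\end{proof}

\subsection{The upper bound}

\begin{proof}[Proof of Theorem~\ref{main}(i)]
By comparison we may enlarge the datum to a compactly supported one that is radial in $y$. By uniqueness, $w$ is then radial in $y$. Take $\alpha$ from Lemma~\ref{dual} with $c=c^*$, and let
\[
\omega_j(x)=\exp\big(\alpha\min\{|x_1|,\ j-|x|\}\big),\qquad W=\omega_jw .
\]
The weights $\omega_j$ decay exponentially, satisfy $|\nabla\omega_j|\le\alpha\omega_j$, and increase to $e^{\alpha|x_1|}$ as $j\to\infty$. Use $\psi=\omega_j^2w$ in \eqref{weak}. Since $h\le r$ and $\nabla w\cdot\nabla\psi=|\nabla W|^2-w^2|\nabla\omega_j|^2$, we get
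\[
\frac12\frac{\mathrm d}{\mathrm dt}\int mW^2\le\int m(r+\alpha^2\kappa)W^2-\int m\kappa|\nabla_yW|^2-\int_\Gamma[W]^2\le\alpha c^*\int mW^2 .
\]
The last step is \eqref{line}, applied to the normalization of $W$ on each cross-section. Integrating in time and letting $j\to\infty$ gives $\int e^{2\alpha|x_1|}w^2\le Ce^{2\alpha c^*t}$. Hence, for $c>c^*$,
\[
\int_{\{|x_1|\ge ct-1\}}w^2\le C'e^{-2\alpha(c-c^*)t}\longrightarrow0 .
\]
For $t\ge1$, $w$ is uniformly Lipschitz on each side of $\Gamma$. It follows that $w\to0$ uniformly in $\{|x_1|\ge ct\}$.
\end{proof}

\subsection{The lower bound}

\begin{proposition}\label{lower}
Let $w$ be a solution with nonzero datum, and let $0<c_0<c^*$. For every $L>R$,
\[
\inf\{w(x,t):\ t\ge1,\ |x_1|\le c_0t,\ |y|\le L\}>0 .
\]
\end{proposition}

\begin{proof}
We show that an average of $\log w$, moving at any speed $c\in[-c_0,c_0]$, increases whenever it is very negative.

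\medskip\noindent\emph{Step 1: the profile.}
Choose $\phi\in\A$ with $4A(\phi)Q(\phi)>c_0^2$. By density, we may take $\phi$ Lipschitz on each side and supported in $B_{\rho-1}$, for some $\rho>R+1$. Add a small positive multiple of $(\rho-|y|)_+$ and normalize. The strict inequality persists, $\phi$ has a positive lower bound in $B_{\rho-1}$, and outside this ball $\phi$ is a positive multiple of $(\rho-|y|)_+$. Write $A,Q,E$ for the values at this $\phi$, and set
\[
3\sigma=Q-\frac{c_0^2}{4A}>0 .
\]
Below, $C$ denotes constants that depend only on $\phi$, $c_0$ and the coefficients.

The radial function $p=m(1-\kappa/A)\phi^2$ has integral zero, by the definition of $A$. Therefore the Lipschitz vector field
\[
J(y)=\frac y{|y|^{N-1}}\int_0^{|y|}p(s)s^{N-2}\,\mathrm ds
\]
vanishes for $|y|\ge\rho$, and satisfies
\begin{equation}\label{J}
\operatorname{div}J=p,\qquad |J|\le C\phi .
\end{equation}
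The bound is clear in $B_{\rho-1}$. For $\rho-1\le|y|\le\rho$, it follows by replacing $\int_0^{|y|}$ with $-\int_{|y|}^\rho$.

\medskip\noindent\emph{Step 2: a differential inequality.}
Take $0\le\chi\in C_c^\infty(\R)$ with $\int\chi^2=1$, and put $\e=\int(\chi')^2$. By dilating $\chi$, we can make $\e$ as small as we wish. For $|c|\le c_0$ and $t\ge1$ let
\[
\zeta=\chi(x_1-ct)\phi(y),\qquad H(t)=\int m\zeta^2\log w,\qquad q=\log\frac w\phi .
\]
In this step all integrals are restricted to $|y|<\rho$, the functions $\chi,\chi'$ are evaluated at $x_1-ct$, and $\p_1=\p_{x_1}$. Since $\p_t(\zeta^2)=-c\,\p_1(\zeta^2)$ and $\p_1q=\p_1\log w$,
\[
H'=\int m\,\frac{\zeta^2}w\,\p_tw+c\int m\zeta^2\p_1q .
\]
We use \eqref{weak} with $\psi=\zeta^2/w$. With $X=\chi\p_1q-\chi'$, direct computation gives
\begin{align*}
-\p_1w\;\p_1(\chi^2/w)&=X^2-(\chi')^2,\\
-\nabla_yw\cdot\nabla_y(\phi^2/w)&=\phi^2|\nabla_yq|^2-|\nabla\phi|^2,\\
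-[w]\,[\phi^2/w]&=2\phi^+\phi^-(\cosh[q]-1)-[\phi]^2\ \ge\ \phi^+\phi^-[q]^2-[\phi]^2 .
\end{align*}
Consequently
\begin{equation}\label{H1}
H'\ge\int m\zeta^2h(y,w)-E-A\e+I+\int m\kappa\phi^2X^2+c\int m\phi^2\chi^2\p_1q,
\end{equation}
where
\[
I=\int m\kappa\zeta^2|\nabla_yq|^2+\int_\Gamma\zeta^+\zeta^-[q]^2 .
\]

In the last integral of \eqref{H1}, split $m\phi^2=m\kappa\phi^2/A+p$. The first part is absorbed by the term in $X^2$. Indeed, as $\int_\R\chi\chi'=0$,
\begin{equation}\label{H2}
\int m\kappa\phi^2\Big(X^2+\frac cA\chi^2\p_1q\Big)=\int m\kappa\phi^2\Big(X^2+\frac cA\chi X\Big)\ge-\frac{c^2}{4A^2}\int m\kappa\phi^2\chi^2=-\frac{c^2}{4A}.
\end{equation}
The second part is absorbed by $I$. Integrating by parts in $x_1$ and then in $y$,
\[
\int p\chi^2\p_1q=-2\int\chi\chi'\,q\operatorname{div}J=2\int\chi\chi'\,J\cdot\nabla_yq+2\int_\Gamma\chi\chi'\,(J\cdot n)[q].
\]
There is no contribution from $|y|=\rho$, since $|J|\le C\phi$ and $\phi\log\phi\to0$ there. By \eqref{J} and the Cauchy--Schwarz inequality, the right side is at most $C\sqrt{\e I}$ in absolute value. Hence
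\begin{equation}\label{H3}
I+c\int p\chi^2\p_1q\ge-C\e .
\end{equation}
Insert \eqref{H2} and \eqref{H3} in \eqref{H1}, and recall that $\int m\zeta^2r-E=Q$. Fixing $\chi$ with $\e$ small enough, independently of $c$, we obtain
\begin{equation}\label{H4}
H'(t)\ge2\sigma-\int m\zeta^2\big(r-h(y,w)\big).
\end{equation}

\medskip\noindent\emph{Step 3: conclusion.}
Enlarge $L$ so that the box $K_t=\{|x_1-ct|\le L,\ |y|\le L\}$ contains the support of $\zeta(\cdot,t)$. Since $\int m\zeta^2=1$,
\[
\min_{K_t}w(\cdot,t)\le e^{H(t)}\le\max_{K_t}w(\cdot,t).
\]
Choose $\delta>0$ with $r-h(y,s)\le\sigma$ for $s\le\delta$, and let $\eta$ be given by Lemma~\ref{harnack}. If $H(t)<\log\eta$, then $w(\cdot,t)<\delta$ in $K_t$, and \eqref{H4} gives $H'(t)\ge\sigma>0$. Therefore
\[
H(t)\ge\min\{H(1),\log\eta\}\qquad\text{for all }t\ge1 .
\]
The right side is bounded below uniformly in $|c|\le c_0$, because $w(\cdot,1)$ is positive and continuous on each side. Thus $\max_{K_t}w(\cdot,t)$ has a positive lower bound independent of $t$ and $c$. By Lemma~\ref{harnack} again, so does $\min_{K_t}w(\cdot,t)$. These boxes cover the set in the statement.
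\end{proof}

\begin{proof}[Proof of the first part of Theorem~\ref{main} and of (ii)]
Let $w$ have any nonzero datum, and let $0<c<c^*$. Consider sequences $t_j\to\infty$ and $|\xi_j|\le ct_j$. By Lemma~\ref{basic}(a), a subsequence of $w(x_1+\xi_j,y,t+t_j)$ converges locally uniformly to a bounded solution $w_\infty$ defined for all $t\in\R$. Proposition~\ref{lower}, with $c_0\in(c,c^*)$, shows that $w_\infty$ satisfies \eqref{pos}.

By Proposition~\ref{liouville}, $w_\infty$ does not depend on the sequences or on the datum. It also coincides with its translates in $t$ and $x_1$. So it is a positive bounded steady state depending only on $y$, and we write it as $(\mu U,\nu V)$. As the sequences were arbitrary, (ii) holds for every nonzero datum, whether or not its support is compact. In particular $w\to w_\infty$ locally uniformly.

Finally, any positive bounded steady state is an admissible datum by Lemma~\ref{basic}(a). It therefore equals $w_\infty$.
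\end{proof}

\section{Properties of the asymptotic speed of propagation}\label{s4}

From now on only formula \eqref{speed} is needed. Note that
\begin{equation}\label{P}
AQ=P(\theta)-AE,\qquad\text{where}\quad P(\theta)=\big(d+\theta(D-d)\big)\big(b+\theta(a-b)\big).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}(iii)]
By Lemma~\ref{dual}, $c^*=c_f$ if and only if \eqref{line} holds with $c=c_f$ for some $\alpha$. Testing with \eqref{far} gives $d\alpha^2+b\le2\alpha\sqrt{db}$, which forces $\alpha=\sqrt{b/d}$. For this $\alpha$, \eqref{line} reads $\theta\,(bD/d+a-2b)\le E$. Hence
\begin{equation}\label{enh}
\mathcal E=\Big\{D>0:\ \frac{bD}d+a-2b>\gamma(D)\Big\},\qquad\gamma(D):=\inf_{\phi\in\A,\ \theta(\phi)>0}\frac{E(\phi)}{\theta(\phi)} .
\end{equation}
The quotient is homogeneous, so we may ignore the normalization and minimize first over the exterior part of $\phi$. For a given outer trace $\phi^+$,
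\[
\inf\int_R^\infty\phi'(s)^2s^{N-2}\,\mathrm ds=(\phi^+)^2\Big/\int_R^\infty s^{2-N}\,\mathrm ds=(N-3)_+R^{N-3}(\phi^+)^2 .
\]
Here $\ge$ is the Cauchy--Schwarz inequality, and $\le$ follows by using radial harmonic functions that vanish on a large sphere. Minimizing next over $\phi^+$, we find
\[
\gamma(D)=\min_{\phi\in H^1(B_R)\setminus\{0\}}\frac{D\int_{B_R}|\nabla\phi|^2+k\int_{\p B_R}\phi^2}{\int_{B_R}\phi^2},\qquad k=\frac{\mu d(N-3)_+}{\nu R+d(N-3)_+},
\]
since this minimum is attained at a positive radial function. The function $\gamma$ is nonnegative, concave and hence continuous. It is bounded, as the test function $1$ shows. By \eqref{enh}, $\mathcal E$ is open, is contained in $(\Drf,\infty)$, and contains all large $D$.

If $N=2,3$, then $k=0$ and $\gamma\equiv0$, so $\mathcal E=(\Drf,\infty)$.

If $N\ge4$, then $\gamma(D)/D$ is the principal Robin eigenvalue of $B_R$ with parameter $k/D>0$. As is classical, it lies in $(0,\lambda_R)$ and tends to $\lambda_R$ as $k/D\to\infty$. There are three cases.
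\begin{itemize}
\item If $a<2b$, then $\Drf>0$ and $\gamma(\Drf)>0$. So $\mathcal E$ misses a right neighborhood of $\Drf$.
\item If $a>2b$, then $\Drf=0$, and $\mathcal E$ contains all small and all large $D$. So $\mathcal E=(0,\infty)$ exactly when $\mathcal E$ is connected.
\item If $a=2b$, then $\Drf=0$ and $\mathcal E=\{D:\gamma(D)/D<b/d\}$. This is $(0,\infty)$ exactly when $b/d\ge\lambda_R$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(iv)]
For each $\phi\in\A$, both $A/D$ and $\max\{Q,0\}$ are nonincreasing in $D$. Hence $c^*/\sqrt D$ is nonincreasing and has a finite limit. To see that the limit is positive, normalize $\psi(y/L)$, where $\psi$ is a smooth radial cutoff equal to $1$ in $B_1$, and $L>R$. This profile is constant in $B_R$ and has no jump. Its energy is therefore independent of $D$, and it is $O(L^{-2})$. For $L$ large, $Q$ and $\theta$ are positive and independent of $D$, and $(c^*)^2/D\ge4\theta Q$.
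\end{proof}

The limits $D\to0$ and $R\to\infty$ both follow from one estimate.

\begin{proposition}\label{sandwich}
We have $(c^*_\infty)^2=4\max_{[0,1]}P$, and
\[
0\le(c^*_\infty)^2-(c^*)^2\le4\max\{D,d\}\,D\lambda_1/R^2 .
\]
\end{proposition}

\begin{proof}
The function $\sqrt P$ is concave on $[0,1]$, being the geometric mean of two positive affine functions. Its maximum is at $0$ if $P'(0)\le0$, that is, if $D/d\le2-a/b$. It is at $1$ if $P'(1)\ge0$, that is, if $d/D\le2-b/a$. Otherwise it is at the vertex of the parabola $P$, where $4P=(Db-da)^2/\big((D-d)(b-a)\big)$. This proves the identity, and \eqref{P} gives $c^*\le c^*_\infty$.

Let $\phi_0\in\A$ be the principal Dirichlet eigenfunction of $B_R$, extended by zero, and take $\psi_j$ from \eqref{far}. For $s\in[0,1]$, the profile $\sqrt s\,\phi_0+\sqrt{1-s}\,\psi_j\in\A$ has $\theta=s$, and its energy tends to $sD\lambda_R$. Choose $s$ maximizing $P$ and use \eqref{P}.
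\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(v)]
By Proposition~\ref{sandwich}, as $D\to0$,
\[
(c^*)^2\longrightarrow4d\max_{0\le\theta\le1}(1-\theta)\big(b+\theta(a-b)\big).
\]
This equals $4db$ if $a\le2b$, and $da^2/(a-b)>4db$ if $a>2b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(vi)]
The limit as $R\to\infty$ is contained in Proposition~\ref{sandwich}. For the rest, we use the following fact, valid for fixed $R$ and $\phi_j\in\A$:
\begin{equation}\label{escape}
E(\phi_j)\to0\quad\Longrightarrow\quad\theta(\phi_j)\to0 .
\end{equation}
Indeed, any subsequence has a further subsequence converging weakly in $H^1$ on each side, and strongly in $L^2(B_R)$. The limit has zero energy, so it is constant on $\R^{N-1}$. Being square integrable, it is zero.

We now indicate the radius by a subscript. For $R<R'$, the dilation
\[
\tilde\phi(y)=(R/R')^{(N-1)/2}\phi(Ry/R')
\]
maps $\A_R$ to $\A_{R'}$ and preserves $\theta$. It multiplies the gradient part of the energy by $(R/R')^2$ and the jump part by $R/R'$. Thus
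\begin{equation}\label{scale}
E_{R'}(\tilde\phi)\le(R/R')\,E_R(\phi).
\end{equation}
If $(\phi_j)$ is a maximizing sequence for the radius $R$, then \eqref{P} and \eqref{scale} give
\[
c^*(R')^2\ge c^*(R)^2+4\min\{D,d\}\,(1-R/R')\,\liminf_{j\to\infty}E_R(\phi_j).
\]
So $c^*$ is nondecreasing. If the lower limit is zero, then \eqref{escape} and \eqref{P} give $c^*(R)^2=4P(0)=c_f^2$. Hence $c^*(R')>c^*(R)$ whenever $c^*(R)>c_f$.

Finally, for $R<1$ choose $\phi_R\in\A_R$ with $Q>0$ and $4AQ\ge c^*(R)^2-R$. Then $E_R(\phi_R)\le\max\{a,b\}$. By \eqref{scale}, the dilation of $\phi_R$ to radius $1$ has energy at most $R\max\{a,b\}$. By \eqref{escape}, $\theta(\phi_R)\to0$ as $R\to0$. Therefore
\[
c_f^2\le c^*(R)^2\le R+4P(\theta(\phi_R))\longrightarrow c_f^2 .\qedhere
\]
\end{proof}

\appendix
\section{Basic properties of the Cauchy problem}

\begin{proof}[Proof of Lemma~\ref{basic}]
(a) We use the local estimates, up to a smooth boundary, for a bounded solution $z$ of the scalar problem $\p_tz-\kappa\Delta z=F$, $\p_nz=G$; see \cite[Chapters IV--VI]{Li}. In parabolic H\"older spaces, and on a smaller cylinder each time, they give:
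\begin{itemize}
\item a $C^\beta$ bound for $z$, for some $\beta\in(0,1)$, if $F$ and $G$ are bounded;
\item a $C^{1+\beta}$ bound if $F$ is bounded and $G\in C^\beta$;
\item a $C^{2+\beta}$ bound if $F\in C^\beta$ and $G\in C^{1+\beta}$.
\end{itemize}
Apply these in turn on both sides of $\Gamma$, with $F=h(y,w)w$ and $G=[w]/(m\kappa)$. Each step supplies the hypothesis of the next. The bounds are uniform, by translation invariance in $x_1$ and $t$ and by the interior estimates away from $\Gamma$.

(b) Let $z=w_1-w_2$. Where $z>0$, we have $\p_tz-\kappa\Delta z\le Cz$, because $f$ and $g$ are locally Lipschitz. Multiply by $m\omega^2z_+$, with $\omega=e^{-|x|}$, and integrate by parts. We have $[z][z_+]\ge0$ and $\nabla z\cdot\nabla(\omega^2z_+)\ge-\omega^2z_+^2$. Hence
\[
\frac12\frac{\mathrm d}{\mathrm dt}\int m\omega^2z_+^2\le\big(C+\max\{D,d\}\big)\int m\omega^2z_+^2,
\]
and Gronwall's lemma gives $z_+\equiv0$.

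(c) Let $\mathcal O$ be a component of $\R^N\setminus\Gamma$, and suppose that the restriction of $w$ to $\mathcal O$ vanishes at time $t_0$ at a point $x_0\in\overline{\mathcal O}$. If $x_0\in\Gamma$, the derivative of $w$ at $x_0$ in the direction leaving $\mathcal O$ is a positive multiple of the opposite trace, so it is nonnegative. Whether or not $x_0\in\Gamma$, the scalar strong maximum principle and Hopf's lemma \cite[Chapter II]{Li} then give $w\equiv0$ in $\mathcal O$ for $t\le t_0$. By \eqref{eq}, $[w]=0$ on $\p\mathcal O$. The same argument now applies to the adjacent components, and so to all of them.
\end{proof}

\end{document}
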